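\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathcal G}
\newcommand{\hU}{\partial_h X}
\newcommand{\mM}{\partial^m_{\mathcal M}G}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Ancona inequalities along generic rays by a union bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a non-elementary group act geometrically with a contracting element. Liu and Yang showed that a subset of the horofunction boundary of full Patterson--Sullivan measure embeds, up to finite difference, in the minimal Martin boundary of any finitely supported irreducible random walk. We give a short proof of this theorem. The Ancona inequality is obtained from a single sum over trajectories that make a long detour, with no rerouting of paths. Genericity of the relevant rays is deduced directly from the conformality of the measure. The same sum also gives the inequality of Liu and Yang for Morse subsets with narrow points.
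\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finitely supported probability measure on a non-amenable group $G$. We assume that $\mu$ is \emph{irreducible}, meaning that its support generates $G$ as a semigroup. Write
\[
p_n(x,y)=\mu^{*n}(x^{-1}y),\qquad \Gr(x,y)=\sum_{n\ge0}p_n(x,y),\qquad K_y(x)=\frac{\Gr(x,y)}{\Gr(e,y)} .
\]
The pointwise limits of $K_y$ as $y\to\infty$ form the \emph{Martin boundary}. Those that are minimal harmonic functions form the \emph{minimal Martin boundary} $\mM$.

A basic problem is to compare the Martin boundary with a geometric one. For hyperbolic groups it is the Gromov boundary, by Ancona \cite{Anc88}. Gekhtman, Gerasimov, Potyagailo and Yang \cite{GGPY} mapped it onto the Floyd boundary. Cordes, Dussaule and Gekhtman \cite{CDG} embedded the Morse boundary in it for hierarchically hyperbolic groups, among others. Liu and Yang \cite{LY} then treated almost every direction of any geometric action with a contracting element. The purpose of this paper is to simplify the proof of their theorem.

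\subsection{The partial boundary map}
Suppose that $G$ is not virtually cyclic and acts \emph{geometrically} (properly and cocompactly by isometries) on a proper geodesic space $(X,d)$, with a contracting element. Fix $o\in X$. A point $\xi$ of the horofunction boundary $\hU$ is a function $b_\xi$ on $X$ vanishing at $o$. Its \emph{finite difference class} $[\xi]$ consists of all $\xi'$ such that $b_\xi-b_{\xi'}$ is bounded.

The following notions come from \cite{LY}. Given $D,L>0$ and a geodesic ray $\gamma$, let $c_\gamma(t)$ be the supremum of the total lengths of families of non-overlapping $D$-contracting subsegments of $\gamma[0,t]$, each of length at least $L$. The ray is \emph{$\theta$-proportionally $(D,L)$-contracting} if $\liminf_{t\to\infty}c_\gamma(t)/t\ge\theta>0$. Every such ray starting at $o$ belongs to one of the increasing sets
\[
\mathcal R_M=\{\gamma:\ \gamma(0)=o,\ \ c_\gamma(t)\ge\theta t/2\ \text{ for all }t\ge M\},\qquad M=1,2,\dots
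\]
For $\Lambda\subset\hU$, let $\Lambda_M$ be the set of $\xi\in\Lambda$ such that some ray in $\mathcal R_M$ converges to a point of $[\xi]$. If $\Lambda=\bigcup_M\Lambda_M$, the \emph{direct limit topology} on $\Lambda$ is the one induced by the subspaces $\Lambda_M$ of $\hU$.

\begin{thm}[{\cite[Theorems 1.3 and 9.1]{LY}}]\label{main}
Let $\nu$ be a Patterson--Sullivan measure on $\hU$. There is $D>0$ such that, for every sufficiently large $L$, there are $\theta>0$, a $G$-invariant set $\Lambda\subset\hU$ of full $\nu$-measure, and a $G$-equivariant map $\partial\Psi\colon\Lambda\to\mM$ such that:
\begin{enumerate}
\item $\partial\Psi(\xi)=\partial\Psi(\xi')$ if and only if $[\xi]=[\xi']$;
\item $\partial\Psi$ is continuous for the direct limit topology;
\item for each $\xi\in\Lambda$, some $\theta$-proportionally $(D,L)$-contracting ray from $o$ converges to a point of $[\xi]$.
\end{enumerate}
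\end{thm}

The map has a description that involves no ray. Say that a sequence $y_j\in G$ \emph{tends linearly} to $\xi$ if
\[
d(o,y_jo)\to\infty\quad\text{and}\quad \limsup_{j\to\infty}\frac{b_\xi(y_jo)}{d(o,y_jo)}<1 .
\]
We show that $\partial\Psi(\xi)=\lim K_{y_j}$ for every such sequence. This includes the convergence in linear neighborhoods proved in \cite{LY}; see Remark \ref{linear}.

\subsection{Ancona inequalities}
The analytic core of the theorem is the inequality
\[
\Gr(x,y)\le C\,\Gr(x,z)\,\Gr(z,y)
\]
for suitable triples. The reverse inequality always holds, with a uniform constant. Liu and Yang prove the upper bound by rerouting trajectories through a ball around $z$. This requires a division into four cases and a bound on the multiplicity of the rerouting.

We use the following observation instead (Proposition \ref{detour}). Suppose that every trajectory from $x$ to $y$ has a piece whose duration is large compared with the distances from its two endpoints to $z$. The Harnack inequality moves both endpoints to $z$ at an exponential cost. The spectral gap pays for this cost, and also for the sum over all possible endpoints. So the Ancona inequality reduces to a deterministic statement about paths.

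\subsection{On the proof of Theorem \ref{main}}
We keep the overall plan of \cite{LY}: generic rays are proportionally contracting, these rays have good points, and the Ancona inequality at good points yields the boundary map. Besides the observation above, there are two main simplifications.
\begin{itemize}
\item Genericity is proved from the definition of a conformal density. In \cite{LY} it rests on the growth tightness theorem of \cite{GY}, and on the shadow lemma and Hopf--Tsuji--Sullivan theorem of \cite{Y22}. None of these is used here.
\item The description of $\partial\Psi$ by linear convergence makes it well defined and equivariant at once, and reduces continuity to a pigeonhole argument.
\end{itemize}
Beyond textbook material, the proof quotes only the standard facts on contracting geodesics in Lemma \ref{standard}, the non-amenability of $G$ with the resulting spectral gap, and the existence of a conformal density. No result of \cite{LY} is used.

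Several ideas have earlier sources. Our chains of nested sets are a variant of Ancona's $\Phi$-chains \cite{Anc87}. Playing the spectral gap against the Harnack inequality is standard; see \cite{GGPY,MS,LY}. Good points are from \cite{LY} and are related to the linear progress points of \cite{MS}. We find them by the covering argument behind the Hardy--Littlewood maximal inequality. The passage from the Ancona inequality to minimality goes back to Ancona; compare \cite[Lemma 4.1]{CDG}. Counting by shadows of bounded overlap is Sullivan's method \cite{Sul}, developed for contracting elements in \cite{Cou,Y22}. Genericity results of the kind proved in Section \ref{sec rays} are already known in stronger forms \cite{Y19,GY,GQR,QY}.

\subsection*{Organization of the paper}
Section \ref{sec prelim} collects background, and Section \ref{sec detour} proves the criterion for the Ancona inequality. Section \ref{sec rays} treats proportionally contracting rays and their genericity. The criterion is applied at good points in Section \ref{sec good}, and Section \ref{sec map} completes the proof of Theorem \ref{main}. Section \ref{sec morse}, which is not needed for that theorem, derives the inequality of \cite{LY} for Morse subsets. The further results of \cite{LY} on cube complexes are not considered.

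\section{Preliminaries}\label{sec prelim}

\subsection{Conventions}
In metric expressions, an element $g\in G$ stands for the point $go$. Put $|x|=d(o,x)$. Fix $\eps\ge1$ such that every point of $X$ is within $\eps$ of $Go$. Balls are closed, and geodesics have unit speed. For a geodesic segment or ray $\gamma$, let $\pi_\gamma(x)$ be the largest $t$ such that $\gamma(t)$ is a nearest point to $x$ on $\gamma$. The triangle inequality gives
\begin{equation}\label{proj}
|\pi_\gamma(x)-t|\le2\,d(x,\gamma(t))\qquad\text{for all }x\text{ and }t.
\end{equation}

\subsection{Contracting geodesics}
A closed set $Z$ is \emph{$D$-contracting} if, whenever $d(x,y)\le d(x,Z)$, the nearest points to $x$ and to $y$ on $Z$ together form a set of diameter at most $D$. An element $f\in G$ is \emph{contracting} if $n\mapsto f^no$ is a quasi-isometric embedding with contracting image. A group as in Theorem \ref{main} is acylindrically hyperbolic \cite{Sis}, hence non-amenable.

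For the next lemma see \cite[\S2]{Cou}, \cite[Proposition 2.2]{Y20} and \cite[\S1]{Zb}. The definitions of contraction in use agree up to a uniform change of constants \cite[\S2]{ACT}.

\begin{lem}\label{standard}
Given $D,r\ge0$, there is $D'$ such that (a) and (b) hold.
\begin{enumerate}
\item[(a)] Let $\bar x,\bar y$ be nearest points to $x,y$ on a $D$-contracting set. If $d(\bar x,\bar y)\ge D'$, then every geodesic from $x$ to $y$ passes within $D'$ of both $\bar x$ and $\bar y$.
\item[(b)] A geodesic with both endpoints within $r$ of a $D$-contracting geodesic is $D'$-contracting.
\item[(c)] If $f$ is contracting, there is $D_0$ such that, for all $N\ge1$, every geodesic from $f^{-N}o$ to $f^No$ is $D_0$-contracting and passes within $D_0$ of $o$.
\end{enumerate}
\end{lem}

We use (a) and (b) only through the following consequence.

\begin{lem}\label{cross}
For every $D$ there is $\delta=\delta(D)>0$ with the following property. Let $\gamma[s,t]$ lie in a $D$-contracting subsegment of a geodesic $\gamma$, with $t-s\ge\delta$. If $\pi_\gamma(x)\le s$ and $\pi_\gamma(y)\ge t$, then every geodesic from $x$ to $y$ has a $\delta$-contracting subsegment with one endpoint within $\delta$ of $\gamma(s)$ and the other within $\delta$ of $\gamma(t)$.
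\end{lem}

\begin{proof}
By (b), the segment $p=\gamma[s,t]$ is $D_1$-contracting for some $D_1=D_1(D)$. The point $x'=\gamma(\pi_\gamma(x))$ satisfies $d(x,x')\le d(x,p)$, and its nearest point on $p$ is $\gamma(s)$. So the nearest points to $x$ on $p$ are within $D_1$ of $\gamma(s)$. The same holds for $y$ and $\gamma(t)$. Now apply (a) to $p$, and then (b).
\end{proof}

\subsection{Random walks and the Martin boundary}
A \emph{trajectory} is a sequence $(w_0,\dots,w_n)$ in $G$ whose weight $\prod_i\mu(w_{i-1}^{-1}w_i)$ is positive. Thus $\Gr(x,y)$ is the total weight of the trajectories from $x$ to $y$. Fix $\sigma\ge1$ with $|g|\le\sigma$ on the support of $\mu$.

There are $\rho\in(0,1)$ and $A>1$ such that, for all $x,u,v\in G$ and $n,r\ge0$,
\begin{gather}
p_n(u,v)\le A\rho^n,\qquad \#\{g:|g|\le r\}\le A^{1+r},\label{gap}\\
\Gr(x,u)\le A^{1+d(u,v)}\Gr(x,v),\qquad \Gr(u,x)\le A^{1+d(u,v)}\Gr(v,x).\label{harnack}
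\end{gather}
The first bound holds because, on a non-amenable group, the Markov operator has spectral radius less than $1$ on $\ell^2(G)$ \cite{Kes,Day}. The others follow from the Milnor--\v Svarc lemma and irreducibility, which joins any $u$ to any $v$ by a trajectory of weight at least $A^{-1-d(u,v)}$. Since $p_n(u,v)=0$ for $n<d(u,v)/\sigma$, we also have $\Gr(u,v)\to0$ as $d(u,v)\to\infty$.

The walk started at $x$ visits $z$ with probability $\Gr(x,z)/\Gr(e,e)$. Stopping it at the first visit gives
\begin{equation}\label{super}
\Gr(x,z)\,h(z)\le\Gr(e,e)\,h(x)\qquad\text{for every superharmonic }h\ge0.
\end{equation}
Taking $h=\Gr(\cdot,y)$ yields the reverse Ancona inequality, so we only discuss upper bounds.

The Martin compactification is compact and metrizable, and left multiplication extends to it continuously. As $\mu$ has finite support, its boundary points are positive harmonic functions equal to $1$ at $e$ \cite[\S24]{Woe}. A positive harmonic function $h$ is \emph{minimal} if every harmonic $u$ with $0\le u\le h$ is a multiple of $h$.

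\subsection{Horofunctions and Patterson--Sullivan measures}
Put $b_y(x)=d(x,y)-|y|$. The closure of $\{b_y:y\in X\}$ under locally uniform convergence is a compact metrizable space $\overline X=X\cup\hU$. The group acts by $b_{g\xi}(gx)=b_\xi(x)-b_\xi(g^{-1}o)$. A ray $\gamma$ from $o$ converges to its Busemann function $b_\gamma$, and $b_\gamma(\gamma(t))=-t$.

Let $\omega$ be the exponential growth rate of $Go$. It is positive because $G$ is non-amenable. A \emph{Patterson--Sullivan measure} is the member $\nu=\nu_o$ of a family of finite non-zero measures $(\nu_x)_{x\in X}$ on $\hU$ with
\[
g_*\nu_x=\nu_{gx},\qquad d\nu_x(\xi)=e^{-\omega b_\xi(x)}\,d\nu(\xi).
\]
Such families exist \cite{Cou,Y22}. Normalize $\nu$ to be a probability measure. Then, for $g\in G$ and Borel sets $E$,
\begin{equation}\label{ps}
\int e^{-\omega b_\xi(g)}\,d\nu(\xi)=1,\qquad \nu(gE)=\nu_{g^{-1}o}(E)\ge e^{-\omega|g|}\nu(E).
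\end{equation}
In particular, $G$ preserves null sets.

\section{Ancona inequality from detours}\label{sec detour}

Fix $Q\ge1$ with $A^2\rho^Q<1$.

\begin{prop}\label{detour}
For every $R\ge0$ there is $C$ with the following property. Let $x,y,z\in G$. Suppose that every trajectory $(w_0,\dots,w_n)$ from $x$ to $y$ has indices $i,j$ with
\[
|j-i|\ge Q\big(d(w_i,z)+d(w_j,z)\big)-R.
\]
Then $\Gr(x,y)\le C\,\Gr(x,z)\,\Gr(z,y)$.
\end{prop}

\begin{proof}
Cut each trajectory at the times $i$ and $j$, and sum over the two cut points. By \eqref{gap} and \eqref{harnack},
\begin{align*}
\Gr(x,y)&\le\sum_{u,v\in G}\Gr(x,u)\Bigg(\sum_{m\ge Q(d(u,z)+d(v,z))-R}p_m(u,v)\Bigg)\Gr(v,y)\\
&\le\frac{A^3\rho^{-R}}{1-\rho}\Bigg(\sum_{u\in G}(A\rho^Q)^{d(u,z)}\Bigg)^{2}\,\Gr(x,z)\,\Gr(z,y).
\end{align*}
The last sum is at most $\sum_{r=0}^\infty A^{r+2}(A\rho^Q)^r$, which is finite.
\end{proof}

The following configuration forces a detour.

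\begin{defn}
A \emph{$\lambda$-chain from $z$ to $y$} consists of subsets $H_0\supset H_1\supset\dots\supset H_m$ of $X$, where $m\ge0$, and points $z_1,\dots,z_m$, such that:
\begin{enumerate}
\item for $1\le i\le m$, every geodesic from $X\setminus H_{i-1}$ to $H_i$ passes within $\lambda$ of $z_i$, and $d(z,z_i)\le\lambda i$;
\item $y\in H_m$ and $d(z,y)\le\lambda(m+1)$.
\end{enumerate}
\end{defn}

\begin{lem}\label{oneside}
For every $\lambda$ there is $R$ with the following property. Given a $\lambda$-chain from $z$ to $y$, let $w_0,\dots,w_n=y$ be points with $w_0\notin H_0$ and $d(w_{i-1},w_i)\le\sigma$ for all $i$. Then $j\ge Q\,d(w_j,z)-R$ for some $j$.
\end{lem}

\begin{proof}
Let $\tau_i$ be the first time that the sequence is in $H_i$, so that $1\le\tau_0\le\dots\le\tau_m\le n$. For $i\ge1$, a geodesic from $w_{\tau_{i-1}-1}$ to $w_{\tau_i}$ passes within $\lambda$ of $z_i$. Hence
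\[
d(w_{\tau_i},z)\le\sigma(\tau_i-\tau_{i-1}+1)+\lambda(i+1).
\]
Let $k\in\{1,\dots,m\}$ be the least index with $\tau_k-\tau_{k-1}\le k$, and put $j=\tau_k$. If there is no such index, put $k=m+1$ and $j=n$. In both cases,
\[
j\ge k(k-1)/2\qquad\text{and}\qquad d(w_j,z)\le(\sigma+\lambda)(k+1).
\]
So we may take $R=\max_{k\ge1}\big(Q(\sigma+\lambda)(k+1)-k(k-1)/2\big)$.
\end{proof}

\begin{thm}\label{chains}
For every $\lambda$ there is $C$ with the following property. Let $x,y,z\in G$. Suppose that there are $\lambda$-chains $(H_i)$ from $z$ to $y$ and $(H_i')$ from $z$ to $x$, with $H_0\cap H_0'=\emptyset$. Then $\Gr(x,y)\le C\,\Gr(x,z)\,\Gr(z,y)$.
\end{thm}

\begin{proof}
Let $(w_0,\dots,w_n)$ be a trajectory from $x$ to $y$, and let $\tau\ge1$ be its first time in $H_0$. Then $w_{\tau-1}\notin H_0$ and $w_\tau\notin H_0'$. Apply Lemma \ref{oneside} to $(w_{\tau-1},w_\tau,\dots,w_n)$ and to $(w_\tau,w_{\tau-1},\dots,w_0)$. We get $j$ and $i$ with
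\[
j-\tau+1\ge Q\,d(w_j,z)-R,\qquad \tau-i\ge Q\,d(w_i,z)-R.
\]
Add these inequalities and apply Proposition \ref{detour}.
\end{proof}

\section{Proportionally contracting rays and genericity}\label{sec rays}

\subsection{Gates}\label{sec gates}
Fix $\theta,D>0$ and $L\ge2\delta(D)+4\eps$. Put $\ell=L/2$ and $\Delta=\delta(D)+\eps$. Let $\gamma\in\mathcal R_M$.

Call $t\in\{\ell,2\ell,\dots\}$ a \emph{gate} if $\gamma[t-\ell,t]$ lies in a $D$-contracting subsegment of $\gamma$. List the gates as $t_1<t_2<\cdots$, and put $t_0=0$. An interval of length $s\ge2\ell$ contains at least $\lfloor s/\ell\rfloor-1\ge s/(3\ell)$ of the intervals $[(k-1)\ell,k\ell]$, $k\in\mathbb N$. So for $t\ge M$ there are at least $\theta t/(6\ell)$ gates in $[0,t]$. Therefore
\begin{equation}\label{lin}
i\le t_i\le ai\quad\text{for all }i,\qquad\text{where }a=\max\{M,6\ell/\theta\}.
\end{equation}

Put $H_i=\{x\in X:\pi_\gamma(x)\ge t_i\}$, and choose $z_i\in G$ within $\eps$ of $\gamma(t_i)$. Since $\ell\ge2\eps$, we have $z_i\in H_{i-1}$ by \eqref{proj}. Also $b_\gamma(z_i)\le\eps-t_i\le0$ for $i\ge1$, so $(z_i)$ tends linearly to $b_\gamma$. Lemma \ref{cross}, applied to $\gamma[t_i-\ell,t_i]$, shows that
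\begin{equation}\label{gate}
\text{every geodesic from $X\setminus H_{i-1}$ to $H_i$ passes within $\Delta$ of $z_i$.}
\end{equation}
Consequently, for $x\notin H_{i-1}$ and $y\in H_i$,
\begin{equation}\label{through}
d(x,y)\ge d(x,z_i)+d(z_i,y)-2\Delta\ge|x|+|y|-2|z_i|-2\Delta.
\end{equation}

\begin{lem}\label{horo}
Let $\gamma\in\mathcal R_M$ and $\xi\in\hU$.
\begin{enumerate}
\item If $y_j\to\xi$ and $\pi_\gamma(y_j)\to\infty$, then $\|b_\xi-b_\gamma\|_\infty\le4\Delta$.
\item If $b_\xi$ is bounded above on $\gamma$, for instance if $\xi\in[b_\gamma]$, then $\|b_\xi-b_\gamma\|_\infty\le4\Delta$.
\item If $(y_j)$ tends linearly to $b_\gamma$, there is $k\ge1$ with $|y_j|\le k\,\pi_\gamma(y_j)$ for all large $j$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given $x$, choose $i$ with $o,x\notin H_{i-1}$. The first inequality of \eqref{through}, used for $x$ and for $o$, gives $|b_y(x)-b_{z_i}(x)|\le2\Delta$ for all $y\in H_i$. Apply this to $y=y_j$ and to $y=\gamma(t)$, and pass to the limit.

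(2) Take $y_j\in X$ converging to $\xi$. If $\pi_\gamma(y_j)\not\to\infty$, a subsequence avoids some $H_{i-1}$. Then \eqref{through} gives $b_\xi(\gamma(t))\ge t-2|z_i|-2\Delta$ for $t\ge t_i$, contrary to the hypothesis. So (1) applies.

(3) Suppose that $b_\gamma(y)\le(1-\eta)|y|$ with $\eta>0$. Choose $i$ with $t_{i-2}\le\pi_\gamma(y)<t_{i-1}$. Applying \eqref{through} to $y$ and $\gamma(t)$, and letting $t\to\infty$, we get $b_\gamma(y)\ge|y|-2|z_i|-2\Delta$. By \eqref{lin},
\[
\eta|y|\le2ai+4\Delta\le2a(\pi_\gamma(y)+2)+4\Delta .
\]
The claim follows because $|y_j|\to\infty$.
\end{proof}

\subsection{Genericity}
Let $f$ be a contracting element and let $D_0$ be given by Lemma \ref{standard}(c). From now on take
\[
\delta_1=\delta(D_0),\qquad D=\delta(\delta_1),
\]
and fix any $L\ge2\delta(D)+4\eps$. Let $V$ be the set of $g\in G$ such that some geodesic from $B(o,\eps)$ to $B(go,\eps)$ has no $D$-contracting subsegment of length at least $L$.

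\begin{lem}\label{sum}
We have $\sum_{g\in V}e^{-\omega|g|}<\infty$.
\end{lem}

\begin{proof}
We attach to each $g$ an open set $U(g)\subset\overline X$ of measure at least a fixed multiple of $e^{-\omega|g|}$. We then show that the sets $U(g)$, $g\in V$, have bounded overlap.

Put $r=L+2D+2\delta_1+2\eps$. Let $q\colon[-s_-,s_+]\to X$ be a geodesic from $f^{-N}o$ to $f^No$ with $|q(0)|\le D_0$. Take $N$ so large that $s_\pm\ge2r+2\delta_1+D_0+1$. The open sets
\[
U_\pm=\{y\in\overline X:\ b_y(f^{\pm N}o)<1\}
\]
have positive measure, by the first formula in \eqref{ps}. If $y\in X$ and $\pi_q(y)\le r$, then Lemma \ref{cross}, applied to $q[r,s_+]$, gives
\[
d(y,f^No)\ge d(y,q(r))+s_+-r-2\delta_1\ge|y|+1 .
\]
Hence $\pi_q>r$ on $U_+\cap X$. Similarly $\pi_q<-r$ on $U_-\cap X$.

Put $U(g)=gU_+$ if $\pi_q(g^{-1}o)\le0$, and $U(g)=gU_-$ otherwise. By \eqref{ps},
\[
\nu(U(g))\ge e^{-\omega|g|}\min\{\nu(U_+),\nu(U_-)\}.
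\]

Fix $y\in X$ and a geodesic $\alpha$ from $o$ to $y$. Suppose that $y\in U(g)$. Apply Lemma \ref{cross} to the geodesic $g^{-1}\alpha$ and to $q[0,r]$ or $q[-r,0]$. It shows that $\alpha$ has a $\delta_1$-contracting subsegment $\alpha[s_g,t_g]$ of length at least $L+2D+2\eps$, with both endpoints within $c=r+\delta_1+D_0$ of $go$.

Suppose that also $y\in U(g')$, and that $t_{g'}\ge t_g+2c+2\eps$. By \eqref{proj}, we have $\pi_\alpha\le2\eps$ on $B(o,\eps)$ and $\pi_\alpha\ge t_g$ on $B(g'o,\eps)$. Apply Lemma \ref{cross} to $\alpha[s_g+2\eps,t_g]$. Every geodesic between these two balls then has a $D$-contracting subsegment of length at least $L$, so $g'\notin V$.

Thus, if $g,g'\in V$ and $y\in U(g)\cap U(g')$, then $|t_g-t_{g'}|<2c+2\eps$, and so $d(g,g')\le4c+2\eps$. By properness, the number of $g\in V$ with $y\in U(g)$ is bounded independently of $y\in X$. The same bound holds on $\hU$, since the sets $U(g)$ are open and $X$ is dense. Hence $\sum_{g\in V}\nu(U(g))<\infty$.
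\end{proof}

\begin{prop}\label{generic}
There is $\theta>0$ such that, for $\nu$-almost every $\xi$, some $\theta$-proportionally $(D,L)$-contracting ray from $o$ converges to a point of $[\xi]$.
\end{prop}

\begin{proof}
For $T>0$ let $S=\{g:T-2\eps\le|g|\le T+2\eps\}$. By Lemma \ref{sum}, we can fix $T$ so large that $\#(S\cap V)\le e^{\omega T}/8$. Choose $B\ge1$ with $\#S\le Be^{\omega T}$. Then choose $\eta>0$ so small that $\zeta=2\cdot8^{\eta-1}B^\eta<1$.

Let $E_n$ be the set of products of $n$ elements of $S$ in which at most $\eta n$ factors lie outside $V$. There are at most $2^n$ choices for the positions of these factors, so $\#E_n\le\zeta^ne^{\omega Tn}$. By \eqref{ps} and Markov's inequality,
\[
\nu\{\xi:\ b_\xi(g)\le\eps-nT\text{ for some }g\in E_n\}\le\#E_n\cdot e^{\omega(\eps-nT)}\le e^{\omega\eps}\zeta^n .
\]
By the Borel--Cantelli lemma, almost every $\xi$ lies in only finitely many of these sets. Fix such a $\xi$.

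Take $y_j\in X$ converging to $\xi$. A subsequence of geodesics from $o$ to $y_j$ converges to a ray $\gamma$ with $b_\xi(\gamma(t))=-t$. Choose $g_n\in G$ within $\eps$ of $\gamma(nT)$, with $g_0=e$. Then $b_\xi(g_n)\le\eps-nT$, so $g_n\notin E_n$ for large $n$. Now $g_n$ is the product of the elements $g_{i-1}^{-1}g_i\in S$, $1\le i\le n$, so more than $\eta n$ of them lie outside $V$. For each such $i$, the segment $\gamma[(i-1)T,iT]$ has a $D$-contracting subsegment of length at least $L$. Hence $\gamma$ is $\theta$-proportionally $(D,L)$-contracting with $\theta=\eta L/T$. Finally, $b_\gamma\in[\xi]$ by Lemma \ref{horo}(2).
\end{proof}

\section{Ancona inequality at good points}\label{sec good}

Let $\gamma\in\mathcal R_M$, with the notation of \S\ref{sec gates}. Call an index $n\ge1$ \emph{good} if
\[
|t_i-t_n|\le16a\,|i-n|\qquad\text{for all }i\ge0.
\]

\begin{lem}\label{good}
For every integer $N\ge1$, there is a good index in $[N,2N)$.
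\end{lem}

\begin{proof}
Suppose not. Then each integer in $[N,2N)$ is an endpoint of an interval $[i,j]$ with $i<j$ and $t_j-t_i>16a(j-i)$. For such an interval, $aj\ge t_j>16a(j-2N)$, so $j<3N$. Take a minimal family of these intervals that covers the integers in $[N,2N)$. By minimality, no point lies in three of them. Each contains at most $2(j-i)$ integers. Summing over the family, we get the contradiction
\[
N\le2\sum(j-i)\le\frac1{8a}\sum(t_j-t_i)\le\frac{2\,t_{3N}}{8a}\le\frac{3N}4 .\qedhere
\]
\end{proof}

\begin{thm}\label{ancona}
For all $M$ and $k\ge1$ there is $C$ with the following property. Let $\gamma\in\mathcal R_M$ and let $n$ be good. Let $x,y\in G$ satisfy $\pi_\gamma(x)<t_n\le\pi_\gamma(y)$ and
\[
d(x,z_n)\le k\,(t_n-\pi_\gamma(x)),\qquad d(y,z_n)\le k\,(\pi_\gamma(y)-t_n).
\]
Then $\Gr(x,y)\le C\,\Gr(x,z_n)\,\Gr(z_n,y)$.
\end{thm}

\begin{proof}
Choose $l\le n\le m$ with $t_{l-1}\le\pi_\gamma(x)<t_l$ and $t_m\le\pi_\gamma(y)<t_{m+1}$. Put $\lambda=16ak+2\Delta$. Since $n$ is good,
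\[
d(z_n,z_i)\le\lambda|i-n|,\qquad d(z_n,y)\le\lambda(m-n+1),\qquad d(z_n,x)\le\lambda(n-l+1).
\]
By \eqref{gate}, the sets $H_n\supset\dots\supset H_m$, with the points $z_{n+1},\dots,z_m$, form a $\lambda$-chain from $z_n$ to $y$. Likewise the sets $X\setminus H_n\supset\dots\supset X\setminus H_l$, with the points $z_n,\dots,z_{l+1}$, form a $\lambda$-chain from $z_n$ to $x$. Apply Theorem \ref{chains}.
\end{proof}

\section{Application: embedding a full measure subset into the Martin boundary}\label{sec map}

\subsection{Convergence of Martin kernels}

\begin{prop}\label{converge}
For each $\gamma\in\mathcal R_M$ there is $h_\gamma\in\mM$ such that $K_{y_j}\to h_\gamma$ whenever $(y_j)$ tends linearly to $b_\gamma$. Moreover, there is a constant $C$, the same for all $\gamma\in\mathcal R_M$, such that $h=h_\gamma$ satisfies
\begin{equation}\label{star}
h(x)\le C\,\Gr(x,z_n)\,h(z_n)\qquad\text{whenever $n$ is good and }|x|\le n/4.
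\end{equation}
\end{prop}

\begin{proof}
Let $(y_j)$ tend linearly to $b_\gamma$, let $h$ be a limit point of $(K_{y_j})$, and take $k$ from Lemma \ref{horo}(3). Let $n$ be good and $|x|\le n/4$. Then $\pi_\gamma(x)\le t_n/2$ by \eqref{proj}, and $\pi_\gamma(y_j)\ge2t_n$ for large $j$. Hence
\[
d(x,z_n)\le2t_n\le4(t_n-\pi_\gamma(x)),\qquad d(y_j,z_n)\le(k+1)\pi_\gamma(y_j)\le(2k+2)(\pi_\gamma(y_j)-t_n).
\]
Apply Theorem \ref{ancona} to $x$ and $y_j$, divide by $\Gr(e,y_j)$, and pass to the limit. This shows that $h$ satisfies \eqref{star} with $C=C(M,k)$.

We claim that every positive harmonic function $h$ satisfying \eqref{star}, with any constant, is minimal. Let $u$ be harmonic with $0\le u\le h$, and put $\alpha=\inf u/h$ and $\beta=\sup u/h$. Let $v$ be either $u-\alpha h$ or $\beta h-u$. Then $v\ge0$ is harmonic and $\inf v/h=0$. By \eqref{super} and \eqref{star}, for each $x$ and all large good $n$,
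\[
\frac{v(z_n)}{h(z_n)}\le C\,\Gr(e,e)\,\frac{v(x)}{h(x)} .
\]
So $v(z_n)/h(z_n)\to0$ along the good indices, of which there are infinitely many by Lemma \ref{good}. The two functions $v$ add up to $(\beta-\alpha)h$. Thus $\alpha=\beta$, and the claim follows.

Now let $h,h'$ be limit points as above, possibly for different sequences. Then $h+h'$ satisfies \eqref{star}, so it is minimal. As $h(e)=h'(e)=1$, this forces $h=h'$. Call the common limit $h_\gamma$. To get a uniform constant in \eqref{star}, use the sequence $y_j=z_j$, for which $k=2$ works.
\end{proof}

\begin{rem}\label{linear}
If $d(y,\gamma)\le k\,\pi_\gamma(y)$, then $b_\gamma(y)\le d(y,\gamma)-\pi_\gamma(y)\le|y|-\pi_\gamma(y)\le\frac k{k+1}|y|$. So Proposition \ref{converge} applies to every sequence going to infinity in a linear neighborhood of $\gamma$ in the sense of \cite{LY}.
\end{rem}

\subsection{Proof of Theorem \ref{main}}
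Take $D,L,\theta$ as in Proposition \ref{generic}. Let $\Lambda'$ be the set of $\xi$ such that some $\theta$-proportionally $(D,L)$-contracting ray $\gamma$ from $o$ has $b_\gamma\in[\xi]$. Put $\Lambda=\bigcap_{g\in G}g\Lambda'$. This set is $G$-invariant, has full measure, and satisfies (3).

\subsubsection*{Definition and equivariance}
For $\xi\in\Lambda$ and $\gamma$ as above, put $\partial\Psi(\xi)=h_\gamma$. By Proposition \ref{converge}, this is the limit of $K_{y_j}$ for every sequence tending linearly to $\xi$. Linear convergence depends only on $[\xi]$. So $\partial\Psi$ is well defined and constant on classes, and any $\gamma\in\bigcup_M\mathcal R_M$ with $b_\gamma\in[\xi]$ gives the same value. If $(y_j)$ tends linearly to $\xi$, then $(gy_j)$ tends linearly to $g\xi$. Hence $\partial\Psi$ is equivariant.

\subsubsection*{Injectivity}
Let $\gamma,\gamma'\in\mathcal R_M$ with $[b_\gamma]\ne[b_{\gamma'}]$, and use primes for the objects attached to $\gamma'$. There is $s$ with $H_s\cap H_s'=\emptyset$. Indeed, otherwise points $y_i\in H_i\cap H_i'$ would accumulate at a point of both classes, by Lemma \ref{horo}(1).

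Put $\lambda=a(s+1)+\Delta$. For $n>s$, the sets $H_s\supset\dots\supset H_{n-1}$, with the points $z_{s+1},\dots,z_{n-1}$, form a $\lambda$-chain from $e$ to $z_n$, by \eqref{lin} and \eqref{gate}. The same holds for $\gamma'$. Theorem \ref{chains} gives
\[
\Gr(z_n,z_m')\le C\,\Gr(z_n,e)\,\Gr(e,z_m')\qquad\text{for all }n,m>s.
\]
Letting $m\to\infty$, we get $h_{\gamma'}(z_n)\le C\,\Gr(z_n,e)$, which tends to $0$. On the other hand, \eqref{star} with $x=e$ shows that $h_\gamma(z_n)\to\infty$ along the good indices. Hence $h_\gamma\ne h_{\gamma'}$, which proves (1).

\subsubsection*{Continuity}
It suffices to prove sequential continuity on each $\Lambda_M$. Let $\xi_j\to\xi$ in $\Lambda_M$, and choose $\gamma_j\in\mathcal R_M$ with $b_{\gamma_j}\in[\xi_j]$. By compactness, we may assume that $h_{\gamma_j}$ converges to some $h$. We must show that $h=\partial\Psi(\xi)$.

Fix $N$. By Lemma \ref{good}, each $\gamma_j$ has a good index $n\in[N,2N)$. The corresponding element $z_n$ satisfies $N-\eps\le|z_n|\le2aN+\eps$. So one element, say $u_N$, arises in this way for infinitely many $j$. For these $j$, Lemma \ref{horo}(2) gives $b_{\xi_j}(u_N)\le4\Delta$. Also, by \eqref{star} and \eqref{super},
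\[
h_{\gamma_j}(x)\le C\,\Gr(x,u_N)\,h_{\gamma_j}(u_N)\le C\,\Gr(e,e)\,K_{u_N}(x)\qquad\text{for }|x|\le N/4.
\]
Letting $j\to\infty$, we obtain
\[
b_\xi(u_N)\le4\Delta,\qquad h(x)\le C\,\Gr(e,e)\,K_{u_N}(x)\quad\text{for }|x|\le N/4.
\]
The first inequality shows that $(u_N)$ tends linearly to $\xi$. The second then gives $h\le C\,\Gr(e,e)\,\partial\Psi(\xi)$. Since $\partial\Psi(\xi)$ is minimal and both functions equal $1$ at $e$, they coincide. This proves (2), and with it Theorem \ref{main}. \qed

\section{Ancona inequality along a Morse subset with narrow points}\label{sec morse}

In this section $G$ is any non-amenable group acting geometrically on $X$. Proposition \ref{detour} does not use contracting elements, so it still applies. A closed set $Y$ is \emph{$\kappa$-Morse} if, for all $c\ge1$, every $c$-quasi-geodesic with endpoints in $Y$ stays within $\kappa(c)$ of $Y$. By \cite[Theorem 1.4]{ACGH}, such a set is sublinearly contracting. That is, for each $\eta>0$ there is $r_0=r_0(\kappa,\eta)$ such that
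\begin{equation}\label{sub}
d(w,Y)\ge\max\{r_0,d(w,w')\}\quad\Longrightarrow\quad d(\bar w,\bar w')\le\eta\,d(w,Y)
\end{equation}
for all nearest points $\bar w,\bar w'$ to $w,w'$ on $Y$.

The next theorem is the inequality Ancona (II) of \cite[\S4.3]{LY}. Pairs that are $k$-antipodal in the sense of that paper satisfy its hypothesis with $2k$ in place of $k$.

\begin{thm}
Given $\kappa$ and $\mathfrak s,k\ge0$, there is $C$ with the following property. Let $x,y,z\in G$, and let $Y=Y_1\cup Y_2$ be a $\kappa$-Morse set containing $zo$ such that
\[
d(y_1,z)+d(z,y_2)\le d(y_1,y_2)+\mathfrak s\qquad\text{for all }y_1\in Y_1,\ y_2\in Y_2.
\]
Suppose that $x$ and $y$ have nearest points $\bar x\in Y_1$ and $\bar y\in Y_2$ on $Y$ with $d(x,\bar x)\le k\,d(\bar x,z)$ and $d(y,\bar y)\le k\,d(\bar y,z)$. Then $\Gr(x,y)\le C\,\Gr(x,z)\,\Gr(z,y)$.
\end{thm}

\begin{proof}
Put $k'=k+2$ and $\eta=1/(6k'\sigma Q)$. Take $r_0\ge\sigma$ as in \eqref{sub}, and put $r_1=2(r_0+\sigma)$. We check the hypothesis of Proposition \ref{detour} with $R=2Qk'(r_1+\mathfrak s)$.

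Let $N_1$ be the set of points $w$ having a nearest point $\bar w$ on $Y$ with $\bar w\in Y_1$ and $d(w,z)\le k'd(\bar w,z)$. Define $N_2$ in the same way. Then $x\in N_1$ and $y\in N_2$. Outside $N_1\cup N_2$ we have $d(w,Y)\ge d(w,z)/2$.

Consider a trajectory from $x$ to $y$. If some $w_i$ is within $r_1$ of $z$, take $j=i$. Otherwise, let $i$ be the last time in $N_1$, and let $j\ge i$ be the first time from then on in $N_2$. Let $\bar w_i\in Y_1$ and $\bar w_j\in Y_2$ be the corresponding nearest points. For $i<l<j$ we have $d(w_l,Y)\ge r_0+\sigma$. We claim that
\begin{equation}\label{move}
d(\bar w_i,\bar w_j)\le3\eta\sigma(j-i)+\eta\,d(w_i,z)+r_1 .
\end{equation}

If $d(w_i,Y)<r_0$, then $j\le i+1$, and so $d(\bar w_i,\bar w_j)\le r_1$. If not, go from $w_i$ to $w_j$ by jumps: from $w_l$, advance $\lfloor d(w_l,Y)/\sigma\rfloor\ge d(w_l,Y)/(2\sigma)$ steps, or stop at $w_j$ if it comes sooner. By \eqref{sub}, a full jump of $m$ steps moves nearest points by at most $2\eta\sigma m$. The final jump moves them by at most $\eta\,(d(w_i,z)+\sigma(j-i))$. This proves \eqref{move}.

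Put $\Sigma=d(w_i,z)+d(w_j,z)$. By the hypothesis on $Y$ and by \eqref{move},
\[
\Sigma\le k'\big(d(\bar w_i,\bar w_j)+\mathfrak s\big)\le\frac{j-i}{2Q}+\frac\Sigma2+k'(r_1+\mathfrak s).
\]
Hence $j-i\ge Q\Sigma-R$.
\end{proof}

\end{document}
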